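\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\mo}{\mathrm{m}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Creg}{\CC^n_{\mathrm{reg}}}
\newcommand{\Cgen}{\CC^n_{\mathrm{gen}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Plancherel formulas and integral representations]{Plancherel formulas and integral representations for Toda and Calogero-Sutherland systems with P\"oschl-Teller and Morse potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

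\subjclass[2020]{Primary: 35P10; Secondary: 33C67, 81Q80, 81R12.}
\keywords{Toda chain, Calogero-Sutherland system, confluent hypergeometric functions, orthogonality and completeness, Givental integral}

\begin{abstract}
Van Diejen and Emsiz constructed wave functions, entire in the spectral variable, for the Toda chain with a P\"oschl-Teller boundary and for the hyperbolic Calogero-Sutherland system in a Morse potential. We continue these functions holomorphically across the walls of the configuration space and prove that they are orthogonal and complete. The Plancherel measure is explicit, includes the discrete and mixed spectra, and is obtained for every real potential in these families for which the Hamiltonian is bounded below. The same is done for the Toda chain with a Morse boundary. We also express the wave functions as iterated integrals of elementary functions. For the P\"oschl-Teller chain this gives the representation conjectured by Gerasimov, Lebedev and Oblezin. The method applies to the Heckman-Opdam function of type $BC_n$ as well.
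\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper determines the spectral decomposition of three integrable Schr\"odinger operators $H^\rr=-\Delta+V^\rr$ in the variables $x_1,\ldots,x_n$. They describe the Toda chain with a P\"oschl-Teller boundary, the hyperbolic Calogero-Sutherland system in a Morse potential, and the Toda chain with a Morse boundary:
\begin{subequations}\label{V}
\begin{align}
V^\rt&=P(x_n)+2e^{-x_{n-1}-x_n}+2\sum_{j<n}e^{x_{j+1}-x_j},\\
V^\cs&=\sum_j M(x_j)+\sum_{j<k}S(x_j-x_k),\\
V^\mo&=M(x_n)+2\sum_{j<n}e^{x_{j+1}-x_j}
\end{align}
\end{subequations}
(with $V^\rt=P(x_1)$ if $n=1$). The couplings $a,b,g$ enter through
\begin{gather*}
P(z)=\frac{(a+b-1)^2-\frac14}{4\sinh^2\frac z2}-\frac{(b-a)^2-\frac14}{4\cosh^2\frac z2},\\
M(z)=(a-\tfrac12)e^{-z}+\tfrac14e^{-2z},\qquad S(z)=\frac{g(g-1)}{2\sinh^2\frac z2}.
\end{gather*}
All three are limits of the $BC_n$ Calogero-Sutherland operator $H^\bc$, which has
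\begin{equation}
V^\bc=\sum_jP(x_j)+\sum_{j<k}\bigl(S(x_j-x_k)+S(x_j+x_k)\bigr).
\end{equation}
Using the confluences of Shimeno and Oshima \cite{S08,OS10}, van Diejen and Emsiz derived wave functions $\Phi^\rr_\xi$ for these operators from the hypergeometric function of Heckman and Opdam. They proved that $\Phi^\rr_\xi$ obeys difference equations in the spectral variable $\xi$ and is entire in $\xi$; see \cite[Thms. 3, 4]{DE20} for $\rr=\rt,\cs$ and \cite{DE19} for $\rr=\mo$. Those results do not decide whether the wave functions diagonalize $H^\rr$ in Hilbert space.

The chains $H^\mo$ and $H^\rt$ go back to Sklyanin \cite{S88} and Inozemtsev \cite{I89}. Gerasimov, Lebedev and Oblezin found kernels intertwining them, and conjectured that the eigenfunctions arise by composing these kernels \cite[Conjs. 1.2, 1.3]{GLO11}. They also pointed out that orthogonality and completeness remained to be proved. For $H^\mo$ with $a>0$, Belousov, Derkachov and Khoroshkin \cite{BDK26a,BDK26b} recently established Givental and Mellin-Barnes integrals, identified them with $\Phi^\mo_\xi$, and derived orthogonality and completeness heuristically. We know of no corresponding results for $H^\rt$.

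For $H^\cs$, bound states were found by Inozemtsev and Meshcheryakov \cite{IM86} and by Halln\"as \cite{H09}. For the parent operator $H^\bc$ the Plancherel theorem is due to Opdam \cite{O95} for nonnegative multiplicities, and to Honda, Oda and Shimeno \cite{HOS20} in a larger real range where particles can bind. Explicit integrals for the $BC_n$ hypergeometric function are known at special values of $g$ \cite{RV16,S17}, and a positive Laplace representation for general root systems is the subject of \cite{MS26}.

Our main result, Theorem \ref{plancherel:thm}, is the Plancherel theorem for $H^\rt$, $H^\cs$ and $H^\mo$. It covers every real potential \eqref{V} for which the operator is bounded below. Completeness is obtained from \cite{HOS20} by a limit, followed by a continuation to the nonreal multiplicities that a strongly repulsive $\cosh^{-2}$ term requires. Orthogonality needs a separate argument, since a limit of unitary maps may fail to be onto. That argument uses Theorem \ref{analytic:thm}, which strengthens \cite[Thm. 4]{DE20} to joint holomorphy on a tube containing the walls. Finally, Theorem \ref{integral:thm} gives iterated integrals for all four wave functions.

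Section \ref{sec2} introduces the wave functions and continues them analytically. The Plancherel formula is stated in Section \ref{sec3} and proved in Section \ref{sec4}. Section \ref{sec5} treats the integral representations. Estimates and computations are collected in three appendices.

\section{Analytic continuation of the wave functions}\label{sec2}
Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $\CC^n$, with unit basis $e_1,\ldots,e_n$, and let $W$ be the group of signed permutations. We write $\nu\geq0$ if $\nu$ is a nonnegative integral combination of the simple roots $e_1-e_2,\ldots,e_{n-1}-e_n,e_n$. The notation $x\to+\infty$ means that $\ip{\alpha}{x}\to+\infty$ for each simple root $\alpha$. Put
\begin{align*}
\Creg&=\{\xi\mid 2\xi_j\notin\ZZ,\ \xi_j\pm\xi_k\notin\ZZ\ (j\neq k)\},\\
\Cgen&=\{\xi\mid \ip{\nu-2\xi}{\nu}\neq0\ (0\neq\nu\in\ZZ^n)\}\cap\Creg .
\end{align*}
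Both sets are complements of locally finite $W$-invariant families of hyperplanes.

Expand $V^\rr=\sum_{\nu>0}v_\nu e^{-\ip{\nu}{x}}$. For $\xi\in\Cgen$ the Harish-Chandra series is
\begin{equation}\label{HC}
\phi^\rr_\xi(x)=\sum_{\nu\geq0}A_\nu e^{\ip{\xi-\nu}{x}},\qquad A_0=1,\quad \ip{\nu-2\xi}{\nu}A_\nu=\sum_{0<\nu'\leq\nu}v_{\nu'}A_{\nu-\nu'},
\end{equation}
and the wave function is
\begin{equation}\label{Phi}
\Phi^\rr_\xi=\sum_{w\in W}C^\rr(w\xi)\phi^\rr_{w\xi},\qquad
C^\rr(\xi)=\prod_jc_1(\xi_j)\prod_{j<k}c_2(\xi_j+\xi_k)c_2(\xi_j-\xi_k),
\end{equation}
where
\begin{equation*}
c_1(z)=\begin{cases}\frac{4^{-z}\Gamma(2z)}{\Gamma(a+z)\Gamma(b+z)}&(\rr=\bc,\rt),\\[1ex] \frac{\Gamma(2z)}{\Gamma(a+z)}&(\rr=\cs,\mo),\end{cases}\qquad
c_2(z)=\begin{cases}\frac{\Gamma(z)}{\Gamma(g+z)}&(\rr=\bc,\cs),\\[1ex] \Gamma(z)&(\rr=\rt,\mo).\end{cases}
\end{equation*}
Both functions solve $H^\rr u=E(\xi)u$ with $E(\xi)=-\ip{\xi}{\xi}$. In the notation of \cite{DE20} we have $H^\rr=-L^\rr_x$ and $g=g_M$. For $\rr=\cs$ one has $a=\frac12+g_S$. For $\rr=\bc,\rt$ one has $g_S=2a-1$ and $g_L=b-a+\frac12$, and we have dropped a factor $(4^{1-a}\sqrt\pi)^n$ from the wave function.

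The walls are described by the sets
\begin{equation*}
R^\bc=\{e_j\}\cup\{e_j\pm e_k\}_{j<k},\quad R^\rt=\{e_n\},\quad R^\cs=\{e_j-e_k\}_{j<k},\quad R^\mo=\emptyset .
\end{equation*}
Let $W^\rr\subset W$ be generated by the corresponding reflections, and put
\begin{equation*}
\A^\rr=\{x\in\RR^n\mid\ip{\alpha}{x}>0\ (\alpha\in R^\rr)\},\qquad
\delta^\rr(x)=\prod_{\alpha\in R^\rr}\bigl(\sinh\tfrac12\ip{\alpha}{x}\bigr)^{k_\alpha},
\end{equation*}
with $k_{e_j}=a+b-\frac12$ and $k_{e_j\pm e_k}=g$.

We use the following facts from Heckman-Opdam theory; see \cite{O88}, \cite[Part I, Chs. 1, 4]{HS94} and \cite[Thm. 3.15]{O95}. Holomorphy is always meant jointly in $\xi$, $x$ and $(a,b,g)\in\CC^3$.
\begin{itemize}
\item[(F1)] For $\re x\in\A^\bc$, the function $\phi^\bc_\xi(x)$ is holomorphic for $\xi\in\Creg$, and $\Phi^\bc_\xi(x)$ is holomorphic for $\xi\in\CC^n$. For a small ball $U\subset\RR^n$ about the origin, $\Phi^\bc_\xi(x)/\delta^\bc(x)$ extends holomorphically to $\CC^n\times(\RR^n+iU)$ and is $W$-invariant in $x$.
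\item[(F2)] For each $W$-invariant polynomial $\sigma$ there is a differential operator on $\A^\bc$, of order at most $\deg\sigma$ and independent of $\xi$, that maps $\phi_\xi^\bc$ to $\sigma(\xi)\phi^\bc_\xi$.
\end{itemize}

Put $\rho^\rt=(n-1,\ldots,1,0)$, $\rho^\cs=(1,\ldots,1)$ and $\rho^\mo=\rho^\rt+\rho^\cs$. The confluences depend on a parameter $s\to+\infty$ as follows:
\begin{equation*}
\begin{array}{c|c|c|c}
\rr&\text{substitution in }H^\bc&\tau_s&\kappa_s\\ \hline
\rt&g=s&2\log(s)\rho^\rt&\Gamma(s)^{n(n-1)}\\
\cs&b=s&\log(4s)\rho^\cs&\Gamma(s)^n\\
\mo&g=b=s&2\log(s)\rho^\rt+\log(4s)\rho^\cs&\Gamma(s)^{n^2}
\end{array}
\end{equation*}
With these substitutions, let
\begin{equation*}
\phi^{(s)}_\xi(x)=e^{-\ip{\xi}{\tau_s}}\phi^\bc_\xi(x+\tau_s),\qquad \Phi^{(s)}_\xi(x)=\kappa_s\Phi^\bc_\xi(x+\tau_s).
\end{equation*}
The next proposition, proved in Appendix \ref{appA}, is a uniform version of the pointwise limits in \cite{DE19,DE20} that remains valid on the walls.

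\begin{proposition}[Uniform Confluence]\label{conf:prp}
Let $\rr\in\{\rt,\cs,\mo\}$. As $s\to+\infty$, locally uniformly in $(\xi,x)$ and in the remaining complex couplings:
\begin{itemize}
\item[(i)] $\phi^{(s)}_\xi(x)\to\phi^\rr_\xi(x)$ on $\Creg\times(\A^\rr+i\RR^n)$;
\item[(ii)] $\Phi^{(s)}_\xi(x)\to\Phi^\rr_\xi(x)$ on $\CC^n\times(\A^\rr+i\RR^n)$;
\item[(iii)] $\Phi^{(s)}_\xi(x)/\delta^\rr(x)$ converges on $\CC^n\times(\RR^n+iU)$.
\end{itemize}
In particular, the limits are holomorphic on these domains.
\end{proposition}

Consider the tubes that reach up to the nearest nonreal singularities of $V^\rr$:
\begin{equation*}
T^\rt=\{|\im x_n|<\pi\},\quad T^\cs=\{|\im(x_j-x_k)|<2\pi\ (j<k)\},\quad T^\mo=\CC^n .
\end{equation*}

\begin{theorem}[Analyticity Across the Walls]\label{analytic:thm}
For $\rr\in\{\rt,\cs,\mo\}$, the quotient $\Phi^\rr_\xi(x)/\delta^\rr(x)$ extends to a holomorphic function of $(\xi,x,(a,b,g))\in\CC^n\times T^\rr\times\CC^3$. It is $W$-invariant in $\xi$ and $W^\rr$-invariant in $x$.
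\end{theorem}

\begin{proof}
Proposition \ref{conf:prp} and its proof give the claim on $\RR^n+iU$. We enlarge the tube, as was done for the Heckman-Opdam function in \cite{KO08}.

We apply a theorem of Bony and Schapira \cite{BS72}. Let $\Omega_1\subset\Omega_2$ be convex domains in $\CC^n$, and consider a linear equation with principal part $\Delta$ and coefficients holomorphic on $\Omega_2$. Suppose that every real hyperplane $\re\ip{\zeta}{x}=c$, with $\zeta\neq0$ and $\ip{\zeta}{\zeta}=0$, that meets $\Omega_2$ also meets $\Omega_1$. Then holomorphic solutions on $\Omega_1$ extend to $\Omega_2$. Since such a $\zeta$ has $\re\zeta\neq0$, the hypothesis holds whenever $\Omega_1$ is invariant under real translations.

Fix $\xi$ and the couplings. Write $T^\rr=\RR^n+iB$ and $B_+=B\cap\A^\rr$. The operator $(\delta^\rr)^{-1}H^\rr\delta^\rr$ has holomorphic coefficients on $\RR^n+iwB_+$ for each $w\in W^\rr$. So the quotient extends from $\RR^n+i(U\cap wB_+)$ to that tube. The sets $wB_+$ are disjoint, and we obtain a holomorphic function on the tube over the connected set $U\cup\bigcup_wwB_+$. This set has convex hull $B$, so Bochner's tube theorem extends the function to $T^\rr$. The extension is jointly holomorphic by Hartogs' lemma, since this is already known over $\RR^n+iU$.
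\end{proof}

\section{Plancherel formula}\label{sec3}
In Sections \ref{sec3} and \ref{sec4} the couplings satisfy
\begin{equation}\label{range}
\begin{cases}
a\leq b\text{ real with }a+b>0,\quad\text{or}\quad b=\bar a\text{ with }\re a>0&(\rr=\rt),\\
a\in\RR,\ g>0&(\rr=\cs),\\
a\in\RR&(\rr=\mo).
\end{cases}
\end{equation}
By the sharpness of Hardy's inequality, a real potential \eqref{V} can give an operator bounded below on $C_c^\infty(\A^\rr)$ only if $k_\alpha(k_\alpha-1)\geq-\frac14$ for $\alpha\in R^\rr$. Every such potential occurs in \eqref{range}, already with $k_\alpha\geq\frac12$. The smaller values of $k_\alpha$ give further boundary conditions. We do not treat the boundary conditions with $g\leq0$.

We consider $H^\rr$ in $L^2(\A^\rr,dx)$ on the domain
\begin{equation*}
\mathcal D^\rr=\delta^\rr\cdot C_c^\infty(\RR^n)^{W^\rr}.
\end{equation*}
The spectrum splits according to the number $p$ of particles bound to the boundary. Let $D_0$ be a single point. For $1\leq p\leq n$, let $D_p$ be the finite set of $\eta\in\RR^p$ with
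\begin{equation}\label{eta}
\eta_j=a+(j-1)g+m_j,\qquad 0\leq m_1\leq\cdots\leq m_p\ \text{integers},\qquad \eta_p<0 .
\end{equation}
For $\rr=\rt,\mo$ we set $D_p=\emptyset$ when $p\geq2$. If $\re a\geq0$, only $D_0$ is nonempty. Let $\Sigma^\rr$ be the disjoint union over $0\leq p\leq n$ of the sets
\begin{equation*}
\Sigma_p=\{\xi=(\eta,i\lambda)\mid\eta\in D_p,\ \lambda_1>\cdots>\lambda_{n-p}>0\}.
\end{equation*}
On $\Sigma_p$ we place the measure (counting measure in $\eta$ being understood)
\begin{subequations}\label{mu}
\begin{equation}
d\mu^\rr(\xi)=N(\eta)\prod_{p<k\leq n}\Bigl|c_1(\xi_k)\prod_{j<k}c_2(\xi_k+\xi_j)c_2(\xi_k-\xi_j)\Bigr|^{-2}\frac{d\lambda}{(2\pi)^{n-p}},
\end{equation}
where
\begin{align}
N(\eta)={}&\prod_{j\leq p}\frac{-2\eta_j\,\beta(\eta_j)}{\Gamma(1-a+\eta_j)\Gamma(1-a-\eta_j)}\\
&\times\prod_{j<k\leq p}(\eta_j^2-\eta_k^2)\frac{\Gamma(g+\eta_k-\eta_j)\,\Gamma(g-\eta_k-\eta_j)}{\Gamma(1-g+\eta_k-\eta_j)\,\Gamma(1-g-\eta_k-\eta_j)}.\nonumber
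\end{align}
\end{subequations}
Here $\beta(z)=\Gamma(b+z)\Gamma(b-z)$ for $\rr=\bc,\rt$, and $\beta=1$ for $\rr=\cs,\mo$.

All factors of $N(\eta)$ are positive. The density is bounded on bounded sets. Indeed, at $z=\xi_k=0$ the ratios $\Gamma(a+z)/\Gamma(\eta_1+z)$ and $\Gamma(g+\eta_j+z)/\Gamma(\eta_{j+1}+z)$ are regular, and the one possible remaining pole is cancelled by $1/\Gamma(2z)$. For $\xi\in\Sigma^\rr$ the function $\Phi^\rr_\xi$ is real, because $\bar\xi\in W\xi$ and $\Phi^\rt_\xi$ is symmetric in $a,b$.

\begin{theorem}[Orthogonality and Completeness]\label{plancherel:thm}
Let $\rr\in\{\rt,\cs,\mo\}$ and assume \eqref{range}. The transform
\begin{equation*}
(\mathcal Ff)(\xi)=\int_{\A^\rr}f(x)\Phi^\rr_\xi(x)\,dx\qquad(f\in C_c^\infty(\A^\rr))
\end{equation*}
extends to a unitary map from $L^2(\A^\rr,dx)$ onto $L^2(\Sigma^\rr,d\mu^\rr)$. On functions $h$ with bounded support its inverse is
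\begin{equation}\label{adjoint}
(\mathcal F^*h)(x)=\int_{\Sigma^\rr}h(\xi)\Phi^\rr_\xi(x)\,d\mu^\rr(\xi).
\end{equation}
The operator $H^\rr$ is essentially self-adjoint on $\mathcal D^\rr$, and $\mathcal F$ transforms its closure into multiplication by $E(\xi)=|\lambda|^2-|\eta|^2$.
\end{theorem}

It follows that there is no singular continuous spectrum, and that $H^\rt$ and $H^\mo$ have no eigenvalues when $n\geq2$. The operator $H^\cs$ has eigenvalues exactly when $a+(n-1)g<0$. The functions $\Phi^\cs_\eta$, $\eta\in D_n$, then form an orthogonal basis of its bound states, including those embedded in the continuum, and $\|\Phi^\cs_\eta\|^2=1/N(\eta)$.

\section{Unitarity of the eigenfunction transform}\label{sec4}
The proof of Theorem \ref{plancherel:thm} starts from the Parseval identity of Honda, Oda and Shimeno \cite[Sec. 5]{HOS20}. Their multiplicities are $(2a-1,g,b-a+\frac12)$ and their spectral variable is $2\xi$. In our normalization the identity reads as follows.
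\begin{itemize}
\item[(F3)] Let $a\leq b$ be real with $a+b>0$, and let $g>0$. Define $\Sigma^\bc$ and $\mu^\bc$ by \eqref{eta}, \eqref{mu}. Then $\|f\|^2=\int_{\Sigma^\bc}\bigl|\int f\,\Phi^\bc_\xi\,dx\bigr|^2d\mu^\bc(\xi)$ for $f\in C_c^\infty(\A^\bc)$.
\end{itemize}
We also need two lemmas, which are proved in Appendix \ref{appB}. The first reflects the integrability of $H^\rr$, for which see \cite{O07}.

\begin{lemma}[Quantum Integrals]\label{integrals:lem}
Let $\sigma$ be a $W$-invariant polynomial. For almost every $x\in\A^\rr$ there are finitely many constants $d_\gamma$ such that $\sigma(\xi)\Phi^\rr_\xi(x)=\sum_\gamma d_\gamma\partial_x^\gamma\Phi^\rr_\xi(x)$ for all $\xi\in\CC^n$.
\end{lemma}

\begin{lemma}[Nonvanishing]\label{nonzero:lem}
For every $\xi\in\Sigma^\rr$ we have $\Phi^\rr_\xi\not\equiv0$.
\end{lemma}

\subsection{Isometry for real couplings}
For large $s$ we have $\Sigma^\bc=\Sigma^\rr$; note that $g=s>|a|$ forces $p\leq1$. Comparing the densities gives $\kappa_s^{-2}d\mu^\bc=\theta_s\,d\mu^\rr$. Here $\theta_s$ contains a factor $\Gamma(s+\xi_j)\Gamma(s-\xi_j)/\Gamma(s)^2$ for each $j$ if $b=s$, and a factor $|\Gamma(s+\xi_k+\xi_j)\Gamma(s+\xi_k-\xi_j)|^2/\Gamma(s)^4$ for each $j<k$ if $g=s$. In the latter factor $\xi_k$ is imaginary. Since $\Gamma(s+z)\sim s^z\Gamma(s)$, we have $\theta_s\to1$ uniformly on bounded sets.

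Let $f\in C_c^\infty(\A^\rr)$ and $\hat f_s(\xi)=\int f\,\Phi^{(s)}_\xi dx$. For large $s$ the translate $f(\cdot-\tau_s)$ is supported in $\A^\bc$. Applying (F3) to this translate and to its image under $H^\bc$ yields
\begin{equation*}
\int|\hat f_s|^2\theta_s\,d\mu^\rr=\|f\|^2,\qquad
\int E^2|\hat f_s|^2\theta_s\,d\mu^\rr=\|(-\Delta+V^\bc(\cdot+\tau_s))f\|^2=O(1).
\end{equation*}
So the region $E>\Lambda$ contributes $O(\Lambda^{-2})$ to the first integral, uniformly in $s$. The region $E\leq\Lambda$ is bounded, and there $\hat f_s\to\mathcal Ff$ uniformly by Proposition \ref{conf:prp}. Letting $s\to\infty$ and then $\Lambda\to\infty$ gives $\|\mathcal Ff\|=\|f\|$.

\subsection{Isometry for conjugate couplings}
Let $\rr=\rt$ and let $f\in C_c^\infty(\A^\rt)$ be real. For real $a,b>0$ we have shown that
\begin{equation}\label{bilinear}
\int f^2dx=\int_{\lambda_1>\cdots>\lambda_n>0}\frac{(\mathcal Ff)(i\lambda)^2}{C^\rt(i\lambda)C^\rt(-i\lambda)}\frac{d\lambda}{(2\pi)^n}.
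\end{equation}
The integrand is holomorphic in $(a,b)$ for $\re a,\re b>0$, and the following bounds are locally uniform on that domain.

By Stirling's formula $c_1(z)/c_1(-z)$ is bounded on $i\RR$, while $|c_2(z)|=|c_2(-z)|$ there. Hence $|C^\rt(iw\lambda)|^2=O(|C^\rt(i\lambda)C^\rt(-i\lambda)|)$ for $w\in W$. By Appendix \ref{appA}, $\phi^\rt_{i\lambda}$ is bounded on the support of $f$, uniformly in $\lambda\in\RR^n$. So the integrand is bounded. Applying this to $(H^\rt)^kf$, whose transform is $|\lambda|^{2k}\mathcal Ff$, shows that the integrand decays faster than any power of $|\lambda|$.

Thus \eqref{bilinear} holds on the whole domain. For $b=\bar a$ it states that $\|\mathcal Ff\|=\|f\|$. This extends to complex $f$ because the kernel is real.

\subsection{Self-adjointness}\label{sa}
We drop the superscript $\rr$ and put $\mathcal E=\delta\cdot C^\infty(\RR^n)^{W^\rr}$. For $u=\delta\psi\in\mathcal E$,
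\begin{equation*}
Hu=\delta\bigl(-\delta^{-2}\operatorname{div}(\delta^2\nabla\psi)+Q\psi\bigr),\qquad Q=V-\Delta\delta/\delta .
\end{equation*}
Up to a constant, $Q$ is $V$ with its $\sinh^{-2}$ terms removed. So $Q$ is smooth, invariant and bounded below. The normal derivative of $\psi$ vanishes on each wall. Hence $H\mathcal E\subset\mathcal E$, and the normal component of $\delta^2\nabla\psi$ is $O(\ip{\alpha}{x}^{2k_\alpha+1})$, which tends to zero at the wall. Green's formula therefore holds without boundary terms for two elements of $\mathcal E$, provided one of them lies in $\mathcal D$. In particular $H$ is symmetric on $\mathcal D$. Denote its closure by $\bar H$.

We now use the classical cut-off argument. Let $\chi=\chi_0(|x|/L)$, where $0\leq\chi_0\leq1$ is smooth, compactly supported and equal to $1$ near $0$. Since $\ip{x}{\nabla\log\delta}=O(1+|x|)$, for $L\geq1$ we have
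\begin{align}\label{cutoff}
H(\chi u)-\chi Hu&=-2\delta\ip{\nabla\chi}{\nabla\psi}-\bigl(\Delta\chi+2\ip{\nabla\log\delta}{\nabla\chi}\bigr)u\\
&=O(L^{-1})\bigl(\delta|\nabla\psi|+|u|\bigr).\nonumber
\end{align}
Suppose that $u\in\mathcal E$ and $u,Hu\in L^2$. Green's formula for $u$ and $\chi^2u$, together with the Cauchy-Schwarz inequality, gives
\begin{equation*}
\tfrac12\|\chi\delta\nabla\psi\|^2\leq\|Hu\|\|u\|+\bigl(2\|\nabla\chi\|_\infty^2+|\inf Q|\bigr)\|u\|^2 .
\end{equation*}
So $\delta\nabla\psi\in L^2$. Letting $L\to\infty$ in \eqref{cutoff} shows that $u$ lies in the domain of $\bar H$, with $\bar Hu=Hu$.

Let $h\in L^2(\mu)$ have bounded support. By Fubini's theorem the adjoint of the isometry $\mathcal F$ acts on $h$ by \eqref{adjoint}. By Theorem \ref{analytic:thm} we have $\mathcal F^*h\in\mathcal E$ and $H\mathcal F^*h=\mathcal F^*(Eh)\in L^2$. Consequently
\begin{equation*}
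(\bar H-z)\mathcal F^*h=\mathcal F^*\bigl((E-z)h\bigr)\qquad(z\notin\RR).
\end{equation*}
The right-hand sides are dense in $L^2$, because $\mathcal F^*$ is onto. Hence $\bar H$ is self-adjoint and
\begin{equation}\label{resolvent}
(\bar H-z)^{-1}\mathcal F^*=\mathcal F^*(E-z)^{-1}\qquad(z\notin\RR).
\end{equation}

\subsection{Surjectivity}
It remains to show that $\ker\mathcal F^*=0$. By \eqref{resolvent} this kernel is invariant under the spectral projections of $E$. So it suffices to consider $h\in\ker\mathcal F^*$ with bounded support. The integral \eqref{adjoint} then vanishes on $\A^\rr$ with all its derivatives. By Lemma \ref{integrals:lem} there is a countable dense set of points $x$ at which
\begin{equation*}
\int\sigma(\xi)h(\xi)\Phi_\xi(x)\,d\mu(\xi)=0
\end{equation*}
for every $W$-invariant polynomial $\sigma$.

The elementary symmetric polynomials in $\xi_1^2,\ldots,\xi_n^2$ define a continuous injection $\Sigma\to\RR^n$. The image of the measure $h(\xi)\Phi_\xi(x)d\mu(\xi)$ under this injection has compact support and vanishing moments, so the measure is zero. Hence, for $\mu$-almost every $\xi$, the function $h(\xi)\Phi_\xi$ vanishes on a dense set. Lemma \ref{nonzero:lem} gives $h=0$. Together with \eqref{resolvent}, this proves Theorem \ref{plancherel:thm}.\qed

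\section{Integral representations}\label{sec5}
We treat the pairs $(\rr,\rr')=(\rt,\mo)$ and $(\rr,\rr')=(\bc,\cs)$ together. A subscript indicates the particle number where needed. For $x\in\A^\rr$ and $y\in\A^{\rr'}$, put $Y_j=e^{-y_j}$ and
\begin{equation*}
(X_j,\omega_j)=\begin{cases}
\bigl(\frac12\cosh x_j,\ (\sinh\frac{x_j}2)^{a+b-\frac12}(\cosh\frac{x_j}2)^{b-a+\frac12}\bigr)&\text{if }\rr=\bc\text{ or }j=n,\\
\bigl(\frac14e^{x_j},\ (\frac14e^{x_j})^b\bigr)&\text{if }\rr=\rt\text{ and }j<n.
\end{cases}
\end{equation*}
For $\rr=\rt$ let
\begin{subequations}
\begin{equation}
J_n(X,Y)=\exp\Bigl(-\sum_jX_jY_j-\sum_{j<n}\frac1{X_jY_{j+1}}\Bigr).
\end{equation}
For $\rr=\bc$ let $J_1=e^{-X_1Y_1}$ and, with $\varpi(X)=\prod_{j<k}(X_j-X_k)$,
\begin{align}\label{Jrec}
J_n(X,Y)=\prod_{j<n}\frac{(Y_n-Y_j)^g}{\Gamma(g)}\int&\Bigl(\frac{\prod_{j\leq n,\,k<n}|X_j-Z_k|}{\varpi(X)\varpi(Z)}\Bigr)^{g-1}e^{-Y_n(\sum X_j-\sum Z_k)}\\
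&\times J_{n-1}\bigl(Z,(Y_1,\ldots,Y_{n-1})\bigr)\,dZ,\nonumber
\end{align}
\end{subequations}
where the integral runs over $X_{k+1}<Z_k<X_k$ $(k<n)$. Define
\begin{equation}
K_{n,b}(x,y)=J_n(X,Y)\prod_j\omega_jY_j^b,\qquad
K^\circ_{n,b}(x,y')=Y_1^{-b}K_{n,b}(x,y)\big|_{Y_1=0}.
\end{equation}
A prime on a vector deletes its first entry. For $\rr=\rt$ these are the intertwiners of \cite{GLO11}, rewritten for our couplings. For $\rr=\bc$ they are built from the kernel of Macdonald's Laplace transform \cite{BF97,BR23}.

Starting from $I_0=1$, define
\begin{equation}\label{In}
I_n(\xi;y)=\int_{\A^\rr_n}\int_{\A^{\rr'}_{n-1}}K_{n,\xi_1}(x,y)K^\circ_{n,\xi_1}(x,z)I_{n-1}(\xi';z)\,dz\,dx .
\end{equation}
Put
\begin{equation*}
G_n(\xi)=\prod_j\Gamma(a+\xi_j)\times\begin{cases}1&(\rr=\rt),\\ \prod_{j<k}\Gamma(g+\xi_j+\xi_k)\Gamma(g+\xi_j-\xi_k)&(\rr=\bc).\end{cases}
\end{equation*}

\begin{theorem}[Integral Representations]\label{integral:thm}
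Let $\xi$ and the couplings be complex. Assume that every gamma function in $G_n(\xi)$ has an argument with positive real part, and that $\re g>0$ if $\rr=\bc$. Then
\begin{subequations}
\begin{equation}\label{int:a}
G_n(\xi)\,\Phi^{\rr'}_\xi(y)=I_n(\xi;y)\qquad(y\in\A^{\rr'}).
\end{equation}
If moreover $\re b>\max_j|\re\xi_j|$, then for $x\in\A^\rr$
\begin{equation}\label{int:b}
G_n(\xi)\prod_j\Gamma(b+\xi_j)\Gamma(b-\xi_j)\;\Phi^\rr_\xi(x)=\int_{\A^{\rr'}}K_{n,b}(x,y)I_n(\xi;y)\,dy .
\end{equation}
\end{subequations}
The multiple integrals converge absolutely.
\end{theorem}

For $\rr=\rt$, Eq. \eqref{int:b} is the composition of intertwiners proposed in \cite[Conj. 1.3]{GLO11}, with its domain of integration and its normalization made explicit. The representation of $\Phi^\mo_\xi$ in \eqref{int:a} is due to \cite{BDK26a,BDK26b} for $a>0$ and imaginary $\xi$; here it is a step towards \eqref{int:b}. The formulas for $\Phi^\cs_\xi$ and $\Phi^\bc_\xi$ appear to be new.

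We first work in the nonempty open set of real parameters
\begin{equation}\label{positive}
a>1,\quad g>1,\quad b>a+1,\quad \xi_1>\cdots>\xi_n>0,\quad\xi\in\Cgen .
\end{equation}
There $P$, $M$ and $S$ are nonnegative. The following characterization adapts the one given for Whittaker functions by Baudoin and O'Connell \cite{BO11}.

\begin{lemma}[Characterization]\label{FK:lem}
Assume \eqref{positive}, and let $\rr$ be any of the four labels. Let $u$ solve $H^\rr u=E(\xi)u$ on $\A^\rr$ and tend to zero at each point of $\partial\A^\rr$. If $e^{-\ip{\xi}{x}}u(x)$ is bounded and tends to $\ell$ as $x\to+\infty$, then $u=\ell\,\Phi^\rr_\xi/C^\rr(\xi)$. The function $\Phi^\rr_\xi$ itself has these properties, with $\ell=C^\rr(\xi)$.
\end{lemma}

\begin{proof}
The function $v=e^{-\ip{\xi}{x}}u$ solves $\Delta v+2\ip{\xi}{\nabla v}=V^\rr v$. Let $x(t)=x+\sqrt2B_t+2t\xi$, with $B_t$ a standard Brownian motion, and let $t_*$ be its exit time from $\A^\rr$. By It\^o's formula and the boundary condition, $1_{t<t_*}v(x(t))\exp(-\int_0^tV^\rr(x(t'))dt')$ is a bounded martingale. Almost surely $x(t)\to+\infty$, so
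\begin{equation*}
v(x)=\ell\;\mathbb E\Bigl[1_{t_*=\infty}\exp\Bigl(-\int_0^\infty V^\rr(x(t))\,dt\Bigr)\Bigr].
\end{equation*}
Thus $u$ is determined by $\ell$, and $|v|\leq|\ell|$.

It remains to check the hypotheses for $\Phi^\rr_\xi$. It vanishes on the walls by (F1) and Theorem \ref{analytic:thm}. The limit equals $C^\rr(\xi)>0$ by \eqref{Phi}, because $\ip{w\xi-\xi}{x}\to-\infty$ for $w\neq1$.

For $\rr=\bc$, boundedness follows from \cite[Thm. 3.4]{NPP14}. That theorem bounds the Heckman-Opdam function on the chamber by a constant times $e^{\ip{\xi-\rho}{x}}$, for nonnegative multiplicities and strictly dominant $\xi$; here $\rho_j=b+(n-j)g$. The wave function is this function times a weight that is $O(e^{\ip{\rho}{x}})$. The first paragraph improves the bound to $|\Phi^\bc_\xi|\leq C^\bc(\xi)e^{\ip{\xi}{x}}$. By Proposition \ref{conf:prp} and \eqref{Clim}, this inequality passes to the three confluent limits.
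\end{proof}

The required properties of the kernels are verified in Appendix \ref{appC}. Put $q_j=X_jY_j$ and $\Theta=e^{\ip{X}{Y}}J_n\prod_j\omega_jX_j^{-b}$, so that
\begin{equation}\label{Kq}
K_{n,b}=\Theta\prod_jq_j^be^{-q_j},\qquad K^\circ_{n,b}=\Theta|_{Y_1=0}\,X_1^b\prod_{j>1}q_j^be^{-q_j}.
\end{equation}

\begin{lemma}[Kernel Functions]\label{kernel:lem}
Let $a>1$, $g>1$ and $b>a+1$.
\begin{itemize}
\item[(i)] $H^\rr_xK_{n,b}=H^{\rr'}_yK_{n,b}$ and $H^\rr_xK^\circ_{n,b}=(H^{\rr'}_{n-1,y'}-b^2)K^\circ_{n,b}$.
\item[(ii)] Both $\Theta$ and $\Theta\prod_j(d\log X_j/dx_j)^{-1}$ are bounded. They tend to $1$ when $x\to+\infty$ with $q$ fixed. This includes the case $Y_1=q_1=0$.
\item[(iii)] Let one of $x,y$ stay in a compact subset of its open chamber. The derivatives of $K_{n,b}$ of order at most two in that variable, and $\delta\nabla(K_{n,b}/\delta)$ in the other variable, are $O\bigl((1+\sum q_j)^2\prod q_j^be^{-q_j}\bigr)$. For $x$ in a compact set the same holds for $K^\circ_{n,b}$, with $q_1$ omitted.
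\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{integral:thm}]
Assume \eqref{positive}. We claim that
\begin{subequations}
\begin{align}
\int K_{n,b}(x,y)\Phi^{\rr'}_\xi(y)\,dy&=\prod_j\Gamma(b+\xi_j)\Gamma(b-\xi_j)\,\Phi^\rr_\xi(x)&&(b>\xi_1),\label{step1}\\
\int K_{n,b}(x,y)\Phi^\rr_\xi(x)\,dx&=\Phi^{\rr'}_\xi(y),&&\label{step2}\\
\int K^\circ_{n,b}(x,z)\Phi^{\rr'}_{\xi'}(z)\,dz&=\frac{G_n(\xi)}{G_{n-1}(\xi')}\Phi^\rr_\xi(x)&&(b=\xi_1).\label{step3}
\end{align}
\end{subequations}
Let $u$ be one of the left-hand sides. By Lemma \ref{FK:lem}, the wave function in the integrand is bounded by a multiple of its leading exponential. Lemma \ref{kernel:lem}(iii) therefore allows us to differentiate under the integral. It also allows us to move the Hamiltonian from the kernel to the wave function: apply Green's formula to $\chi$ times the kernel, and let $L\to\infty$ in \eqref{cutoff}. Here the kernel belongs to $\mathcal E$ in the integration variable, and both tools apply equally to $\rr=\bc$. By Lemma \ref{kernel:lem}(i), $u$ solves the eigenvalue equation with eigenvalue $E(\xi)$. By \eqref{Kq} and dominated convergence, $u$ vanishes on the walls, since the kernel does.

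Now take the $q_j$ as integration variables. We have $e^{y_j}=X_j/q_j$. The ratio $e^{x_j}/X_j$ lies in $[2,4]$ and tends to $4$ as $x\to+\infty$. By \eqref{Kq} and Lemma \ref{kernel:lem}(ii), the product $e^{-\ip{\xi}{\cdot}}u$ is bounded by a constant times a product of gamma integrals. By dominated convergence its limit at $+\infty$ equals, in the three cases,
\begin{gather*}
C^{\rr'}(\xi)\prod_j4^{-\xi_j}\Gamma(b-\xi_j),\qquad C^\rr(\xi)\prod_j4^{\xi_j}\Gamma(b+\xi_j),\\
4^{-b}\,C^{\rr'}_{n-1}(\xi')\prod_{j>1}4^{-\xi_j}\Gamma(b-\xi_j).
\end{gather*}
By \eqref{Phi} we have $C^{\rr'}(\xi)=C^\rr(\xi)\prod_j4^{\xi_j}\Gamma(b+\xi_j)$. For $b=\xi_1$, Eq. \eqref{Phi} also shows that the third limit equals $C^\rr(\xi)G_n(\xi)/G_{n-1}(\xi')$. Lemma \ref{FK:lem} now gives \eqref{step1}--\eqref{step3}.

Restrict \eqref{positive} further to $b>\xi_1$ and $\xi_n>a+1$. Applying \eqref{step3} and \eqref{step2} with $b$ replaced by $\xi_1$ proves \eqref{int:a} by induction on $n$. Then \eqref{step1} gives \eqref{int:b}. So both identities hold on a nonempty open set of real parameters.

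Finally, fix the position variable. Apart from a power of $\Gamma(g)$, each multiple integral is the Laplace transform, in the parameters $(a,b,g,\xi)$, of a positive measure. The corresponding left-hand side is holomorphic on the convex tube specified in the theorem. Join a point of our open set to an arbitrary real point of this tube by a segment. By Landau's theorem \cite[Ch. II, \S5]{W41}, the Laplace transform of a positive measure on $\RR$ is singular at each finite endpoint of its interval of convergence. Hence the integral converges along the whole segment. It therefore converges absolutely on the whole tube, and the identities follow there by analytic continuation.
\end{proof}

\appendix

\section{Proof of Proposition \ref{conf:prp}}\label{appA}
We follow the Harish-Chandra analysis of \cite[App. A]{DE20}, but replace its exponential bound by a polynomial one. This is what gives access to the walls. The couplings range over a compact set, and $s=\infty$ refers to the limiting system.

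\subsection{Coefficients of the potential}
Write $V^\bc(x+\tau_s)=\sum_{\nu>0}v^{(s)}_\nu e^{-\ip{\nu}{x}}$. We have $S(z)=2g(g-1)\sum_{l\geq1}le^{-lz}$ and $P(z)=\sum_{l\geq1}lP_le^{-lz}$. Here $P_l=(2a-1)(2b-1)$ for odd $l$, and $P_l=(a+b-1)^2+(b-a)^2-\frac12$ for even $l$. Substitution shows that $v^{(s)}_\nu\to v^{(\infty)}_\nu$.

Let $\operatorname{ht}\nu=\ip{\nu}{\rho^\mo}$. For each fixed $L>0$ we have
\begin{equation}\label{vbound}
|v^{(s)}_\nu|e^{L\ip{\nu}{\rho^\rr}}=O(\operatorname{ht}\nu),\qquad\text{uniformly for }s_0(L)\leq s\leq\infty .
\end{equation}
Indeed, when $g=s$, the factor $g(g-1)$ at $\nu=l(e_j\pm e_k)$ is multiplied by at most $(e^L/s^2)^l$. When $b=s$, the factor $P_l=O(s^{\min(l,2)})$ at $\nu=le_j$ is multiplied by at most $(e^L/4s)^l$. The remaining factors are bounded. At each height, at most $n^2$ of the $v^{(s)}_\nu$ are nonzero.

\subsection{Polynomial bound}
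Let $\xi$ range over a compact subset of $\Cgen$, or over all of $i\RR^n$. In both cases $|\ip{\nu-2\xi}{\nu}|\geq c(\operatorname{ht}\nu)^2$ for some $c>0$. Put $\mathsf b_h=\sum_{\operatorname{ht}\nu=h}|A^{(s)}_\nu|e^{L\ip{\nu}{\rho^\rr}}$. By \eqref{HC} and \eqref{vbound} there is a constant $d$ such that
\begin{equation*}
\mathsf b_h\leq\frac d{h^2}\sum_{l=1}^hl\,\mathsf b_{h-l}\leq\frac dh\sum_{l<h}\mathsf b_l .
\end{equation*}
Hence $\sum_{l\leq h}\mathsf b_l\leq\prod_{l=1}^h(1+d/l)=O(h^d)$.

Let $\epsilon$ be the minimum of $\ip{\alpha}{\re x+L\rho^\rr}$ over the simple roots. If $\epsilon>0$, then
\begin{equation}\label{poly}
|e^{-\ip{\xi}{x}}\phi^{(s)}_\xi(x)|\leq\sum_h\mathsf b_he^{-h\epsilon}=O(1+\epsilon^{-d-1}),
\end{equation}
uniformly in $s$. A simple root has $\ip{\alpha}{\rho^\rr}=0$ if it belongs to $R^\rr$, and $\ip{\alpha}{\rho^\rr}=1$ otherwise. So, for large $L$, the bound applies on any given bounded part of $\A^\rr+i\RR^n$. This includes the bound for imaginary $\xi$ used in Section \ref{sec4}.

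By induction $A^{(s)}_\nu\to A^{(\infty)}_\nu$, so dominated convergence gives (i) for $\xi\in\Cgen$. From $\Gamma(s+z)\sim s^z\Gamma(s)$ we obtain
\begin{equation}\label{Clim}
\kappa_se^{\ip{\xi}{\tau_s}}C^\bc(\xi)\to C^\rr(\xi)
\end{equation}
locally uniformly on $\Creg$. This gives (ii) for $\xi\in\Cgen$.

\subsection{Crossing the walls}
Let $\Omega$ be a bounded $W^\rr$-invariant open subset of $\RR^n+iU$. For large $s$, the ratio $\delta^\bc(x+\tau_s)/\delta^\rr(x)$ is holomorphic and $W^\rr$-invariant on $\Omega$. Indeed, $W^\rr$ fixes $\tau_s$ and permutes $R^\bc\setminus R^\rr$, and $\ip{\alpha}{\tau_s}\to+\infty$ on the latter set. By (F1), $\Psi^{(s)}=\Phi^{(s)}_\xi/\delta^\rr$ is then holomorphic and invariant on $\Omega$.

For $\xi$ in a compact subset of $\Cgen$, Eqs. \eqref{poly}, \eqref{Clim} and the invariance give
\begin{equation*}
\log|\Psi^{(s)}(x)|\leq d'\Bigl(1+\sum_{\alpha\in R^\rr}\bigl|\log|\ip{\alpha}{\re x}|\bigr|\Bigr)\qquad(x\in\Omega),
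\end{equation*}
with $d'$ independent of $s$. The left side is subharmonic and the right side is locally integrable. By the mean value inequality, the family $\Psi^{(s)}$ is locally uniformly bounded. It converges where $\re x\in\A^\rr$, so Vitali's theorem gives (iii) for $\xi\in\Cgen$.

\subsection{Nongeneric spectral values}
Every $\xi_0\in\CC^n$ is the center of an arbitrarily small complex disc whose boundary lies in $\Cgen$. The boundaries of its nearby translates stay in a compact subset of $\Cgen$. By (F1), the approximating functions in (i)--(iii) are holomorphic in $\xi$ on the stated domains. The maximum principle on these discs extends the locally uniform convergence to those domains.\qed

\section{Proofs of Lemmas \ref{integrals:lem} and \ref{nonzero:lem}}\label{appB}

\subsection{Quantum integrals}
Fix $x\in\A^\rr$. By (F2), for large $s$ the functions $\sigma(\xi)\phi^{(s)}_\xi(x)$ and $\partial^\gamma\phi^{(s)}_\xi(x)$, $|\gamma|\leq\deg\sigma$, are linearly dependent as functions of $\xi\in\Cgen$. Normalize the vector of coefficients and pass to a convergent subsequence. By Proposition \ref{conf:prp}, the corresponding functions for $\phi^\rr_\xi$ are linearly dependent too.

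Choose points $\xi^{(l)}\in\Cgen$ such that the square matrix $[(\xi^{(l)})^\gamma]_{l,|\gamma|\leq\deg\sigma}$ is invertible. This matrix is the limit of $[e^{-\ip{\xi^{(l)}}{x}}\partial^\gamma\phi^\rr_{\xi^{(l)}}(x)]$ as $x\to+\infty$. The determinant of the latter is real analytic on $\A^\rr$, so it is nonzero for almost every $x$. At such a point the $\partial^\gamma\phi^\rr_\xi(x)$ are linearly independent, and hence $\sigma(\xi)\phi^\rr_\xi(x)$ is a linear combination of them. Since $\sigma$ is $W$-invariant, the same relation holds for $\Phi^\rr_\xi$. It extends to all $\xi$ by continuity.\qed

\subsection{Nonvanishing}
Let $\xi=(\eta,i\lambda)\in\Sigma_p$, and put
\begin{equation*}
\zeta=(i\lambda_1,\ldots,i\lambda_{n-p},\eta_p,\ldots,\eta_1)\in W\xi .
\end{equation*}
Since $\zeta$ need not lie in $\Creg$, we extract the coefficient of $e^{\ip{\zeta}{x}}$ by a functional that is continuous in the couplings. Let $\mathsf T_j$ be the shift $x_j\to x_j+2\pi i$, and fix $x\in\A^\rr$. For $u$ holomorphic on $\A^\rr+i\RR^n$ define
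\begin{gather*}
\Pi=\prod_{j\leq n-p}\ \prod_{z\in\{\pm\zeta_1,\ldots,\pm\zeta_n\}\setminus\{\zeta_j\}}\frac{\mathsf T_j-e^{2\pi iz}}{e^{2\pi i\zeta_j}-e^{2\pi iz}},\\
\mathcal L(u)=\int_{[0,2\pi]^n}e^{-\ip{\zeta}{x+iy}}(\Pi u)(x+iy)\frac{dy}{(2\pi)^n}.
\end{gather*}
The two terms of each denominator have different moduli.

If $p>0$, let the real couplings $(a,g)$ vary slightly, with $\lambda$ and the integers $m_j$ in \eqref{eta} fixed. By Proposition \ref{conf:prp}, $\mathcal L(\Phi^\rr_\zeta)$ varies continuously. For a dense set of couplings we have $\zeta\in\Creg$, so that \eqref{Phi} applies. If $p=0$, this holds without any variation.

For such couplings, $\Pi$ fixes $\phi^\rr_{w\zeta}$ if $w\zeta$ begins with $i\lambda_1,\ldots,i\lambda_{n-p}$, and annihilates it otherwise. Suppose that $w\zeta$ begins in this way and that $C^\rr(w\zeta)\neq0$. Since $c_1(-\eta_1)=0$, the entry $\eta_1$ occurs with a plus sign. Since $c_2(\eta_j-\eta_{j+1})=0$, an entry $+\eta_j$ forces $+\eta_{j+1}$ to occur to its left. Hence $w\zeta=\zeta$, and
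\begin{equation*}
\mathcal L(\Phi^\rr_\zeta)=C^\rr(\zeta).
\end{equation*}

It remains to see that $C^\rr(\zeta)$ has a nonzero limit at the original couplings. The factors involving $\lambda$ are continuous and nonzero. So are $c_2(\eta_k-\eta_j)$ for $k>j$, and the factor $4^{-\eta_1}/\Gamma(b+\eta_1)$ that is present for $\rr=\rt$. With $m_0=0$, the remaining factors combine to
\begin{equation*}
\prod_{1\leq j\leq k\leq p}\frac{\Gamma(\eta_k+\eta_j)}{\Gamma(\eta_k+\eta_j-m_j+m_{j-1})}=\prod_{1\leq j\leq k\leq p}\ \prod_{l=1}^{m_j-m_{j-1}}(\eta_k+\eta_j-l).
\end{equation*}
This is a product of negative numbers that depend continuously on the couplings. Thus $\mathcal L(\Phi^\rr_\xi)\neq0$.\qed

\section{Proof of Lemma \ref{kernel:lem}}\label{appC}
The function $\omega(z)=(\sinh\frac z2)^{a+b-\frac12}(\cosh\frac z2)^{b-a+\frac12}$ satisfies
\begin{equation}\label{omega}
\omega''/\omega=P+b^2,\qquad(\omega'/\omega)\sinh z=b\cosh z+a-\tfrac12 .
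\end{equation}
Moreover,
\begin{equation*}
\omega(z)(\tfrac12\cosh z)^{-b}=(\tanh\tfrac z2)^{a+b-\frac12}(1+1/\cosh z)^b .
\end{equation*}
This is bounded on $z>0$ and tends to $1$ at infinity, also after multiplication by $\coth z$. So for (ii) it suffices to show that $\vartheta_n=e^{\ip{X}{Y}}J_n$ is at most $1$ and tends to $1$.

The second identity in (i) follows from the first on multiplying by $Y_1^{-b}$ and letting $Y_1\to0$. Indeed, $Y_1^{-b}K_{n,b}$ is smooth at $Y_1=0$, and the terms of $V^{\rr'}$ that contain $y_1$ vanish there. Below we write $K=K_{n,b}$.

\subsection{The Toda kernel}
Put $p_j=1/(X_jY_{j+1})$ for $1\leq j<n$, and $p_0=p_n=0$. Using \eqref{omega} we find
\begin{align*}
\Delta_xK/K&=\sum_j\bigl((b+p_j-q_j)^2-p_j-q_j\bigr)+P(x_n)-M(y_n),\\
\Delta_yK/K&=\sum_j\bigl((b+p_{j-1}-q_j)^2-p_{j-1}-q_j\bigr).
\end{align*}
The difference is
\begin{equation*}
P(x_n)+2\sum_{j<n}\frac{X_{j+1}}{X_j}-M(y_n)-2\sum_{j<n}\frac{Y_j}{Y_{j+1}}=V^\rt(x)-V^\mo(y),
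\end{equation*}
which proves (i). Part (ii) holds because $\vartheta_n=e^{-\sum p_j}$ and $p_j=X_{j+1}/(X_jq_{j+1})$. The derivatives in (iii) are $O\bigl((1+\sum p_j+\sum q_j)^2K\bigr)$, and the powers of $p_j$ are absorbed by $\vartheta_n$.

\subsection{The Calogero-Sutherland kernel}
Eq. \eqref{Jrec} is the known recursion for the Bessel function of type $A$ \cite{OO97,A14}. It gives
\begin{equation*}
J_n(X,Y)=\prod_{k\leq n}\frac{\Gamma(g)}{\Gamma(kg)}\;\varpi(X)^g\varpi(-Y)^gF(X,Y),\qquad F(X,Y)={}_0\mathcal F_0^{(1/g)}(X;-Y).
\end{equation*}
The function $F$ is entire, symmetric in each set of variables, and symmetric under $X\leftrightarrow Y$. Let
\begin{equation*}
\mathsf E_l=\sum_jX_j^l\partial_{X_j},\qquad \mathsf D_l=\sum_jX_j^l\partial_{X_j}^2+2g\sum_{j\neq k}\frac{X_j^l}{X_j-X_k}\partial_{X_j}.
\end{equation*}
Then $\mathsf E_0F=-(\sum Y_j)F$ and $\mathsf D_0F=(\sum Y_j^2)F$. Each of $\mathsf E_1$ and $\mathsf D_2$ has the same effect on $F$ whether it acts in $X$ or in $Y$, because $F$ has a diagonal expansion in Jack polynomials. For these facts see \cite{BF97}.

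Put $\mathsf w=\varpi(X)^g\prod\omega_j$, $\tilde{\mathsf w}=\varpi(-Y)^g\prod Y_j^b$ and $\mathsf e=\sum_j(b+(j-1)g)^2$. These are the usual ground state factors of types $BC$ and $A$, with common eigenvalue $-\mathsf e$. Using \eqref{omega} and $(dX_j/dx_j)^2=X_j^2-\frac14$, we obtain
\begin{align*}
-\mathsf w^{-1}H^\bc\mathsf w&=\mathsf D_2+(2b+1)\mathsf E_1-\tfrac14\mathsf D_0+(a-\tfrac12)\mathsf E_0+\mathsf e&&\text{in the variables }X,\\
-\tilde{\mathsf w}^{-1}H^\cs\tilde{\mathsf w}&=\mathsf D_2+(2b+1)\mathsf E_1-\textstyle\sum_jM(y_j)+\mathsf e&&\text{in the variables }Y.
\end{align*}
The two right-hand sides agree on $F$. Since $K$ is a constant multiple of $\mathsf w\tilde{\mathsf w}F$, this proves (i).

Iterating \eqref{Jrec} writes $F(X,\cdot)$ as the Laplace transform of a positive measure on $[X_n,X_1]^n$. Hence $|\partial_Y^\gamma F|\leq X_1^{|\gamma|}F$, and by symmetry $|\partial_X^\gamma F|\leq Y_n^{|\gamma|}F$. Together with (ii), these bounds give (iii).

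For (ii), substitute $z_j=(Y_n-Y_j)(X_j-Z_j)$ in \eqref{Jrec}. This gives
\begin{equation*}
\vartheta_n(X,Y)=\int\varrho^{\,g-1}\,\vartheta_{n-1}\bigl(Z,(Y_1,\ldots,Y_{n-1})\bigr)\prod_{j<n}\frac{z_j^{g-1}e^{-z_j}}{\Gamma(g)}\,dz_j
\end{equation*}
over $0<z_j<L_j:=(Y_n-Y_j)(X_j-X_{j+1})$, where
\begin{equation*}
\varrho=\prod_{j<n}\frac{Z_j-X_n}{X_j-X_n}\prod_{j<k<n}\frac{(X_j-Z_k)(Z_j-X_k)}{(X_j-X_k)(Z_j-Z_k)}.
\end{equation*}
A factor of the second product equals $1-\frac{(X_j-Z_j)(X_k-Z_k)}{(X_j-X_k)(Z_j-Z_k)}$. So every factor with first index $j$, in either product, lies between $1-z_j/L_j$ and $1$. Since $g>1$, induction gives $\vartheta_n\leq1$.

Suppose now that $(X_j-X_{j+1})(Y_{j+1}-Y_j)\to\infty$ for all $j<n$, as happens when $x\to+\infty$ with $q$ fixed. Then $L_j\to\infty$, and $\varrho\to1$ for fixed $z$. The same hypothesis holds for $Z$ and $(Y_1,\ldots,Y_{n-1})$, because $Z_j-Z_{j+1}\geq(1-z_j/L_j)(X_j-X_{j+1})$. Induction and dominated convergence give $\vartheta_n\to1$.\qed

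\end{document}
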